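# Optimizing response times is no harder than winning

Claude

*Autonomous unpublished manuscript*

## Abstract

A reactive controller can be judged by its worst-case response time or by its mean response time. For both measures, the best known algorithms for computing an optimal controller are exponentially slower than those for computing a correct one. We close both gaps.

The optimal bound for a Prompt-LTL specification is computable in doubly exponential time, and so is the whole Pareto frontier when there are several parameters. The proof rests on a new determinization theorem: LTL with deadlines has deterministic automata whose size is polynomial in the deadlines.

Optimizing mean waiting times in request-response games is EXPTIME-complete, and exponential memory suffices. For full LTL with temporally extended responses, the problem is 2EXPTIME-complete.

## 1. Introduction

### Previous results

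**Worst-case response time.** The logic $\mathrm{PLTL}_{\mathsf F}$ of Alur, Etessami, La Torre and Peled [1] adds to LTL positive occurrences of $\mathsf F_{\le x}\psi$, meaning "$\psi$ holds within $x$ steps". Here $x$ is a parameter. Prompt-LTL is the fragment with one parameter. Kupferman, Piterman and Vardi [11] showed that deciding whether some bound can be realized is 2EXPTIME-complete.

The least realizable bound can be doubly exponential. The best algorithm for computing it, due to Zimmermann [17], takes triply exponential time. (The conference version of [17] announced doubly exponential time; the journal version gives triply exponential time.) Tentrup, Weinert and Zimmermann [14] obtained a factor-two approximation in doubly exponential time. They left open whether the exact optimum can be computed in that time.

**Mean response time.** Horn, Thomas, Wallmeier and Zimmermann [10] proved that request-response games have strategies minimizing the long-run average penalty on waiting times. Their construction takes doubly exponential time and memory, whereas deciding the winner is EXPTIME-complete [4]. They left the exact complexity open. Their proof uses a quantitative Dickson lemma, whose doubly exponential bound is unavoidable [6].

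### New results

A valuation of the parameters is *winning* if Player 0 can enforce the resulting formula. Winning valuations form an upward closed set, so the minimal ones describe them all.

**Theorem 1 (optimal bounds).** Consider a game with $s$ vertices whose winning condition is either

- a Prompt-LTL formula with $n$ distinct subformulas, or
- a $\mathrm{PLTL}_{\mathsf F}$ formula of length $n$, with any number of parameters.

All minimal winning valuations, and a finite-state winning strategy for each, can be computed in time $(2s)^{2^{O(n^4)}}$. The same problem for realizability is solvable in doubly exponential time.

This answers the question of [14]. It matches the 2EXPTIME-hardness of deciding whether any valuation is winning.

The usual method builds a nondeterministic automaton that counts up to the bound $K$ and then determinizes it. This costs an exponential in $K$. We show that the exponential is unnecessary.

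**Theorem 2 (determinization).** Let $\varphi$ be an LTL formula with positive occurrences of operators $\mathsf F_{\le k}$, where all bounds $k$ are at most $K$. Suppose that $\varphi$ has length $n$, or that it has $n$ distinct subformulas and all its bounds are equal. Then an equivalent deterministic Rabin automaton with at most $2^n$ pairs and
$$(K+2)^{2^{O(n^3)}}$$
states can be constructed within a time bound of the same form.

Positivity is essential. The formula $\mathsf F(p\wedge\neg\mathsf F_{\le K}q\wedge \mathsf X\mathsf F_{\le K}q)$ says that some $p$ is followed by its first $q$ exactly $K+1$ steps later. It distinguishes all prefixes in $\{\emptyset,\{p\}\}^K$, so it needs $2^K$ states.

Our next results concern mean response time, defined in Section 7. Penalty polynomials have coefficients in $\mathbb N$ and are given by listing all coefficients in binary.

**Theorem 3 (request-response games).** For request-response games with nonconstant polynomial penalties, the value and an optimal finite-state strategy are computable in exponential time. Comparing the value with a threshold is EXPTIME-complete. With $s$ vertices, $k$ conditions and identity penalties, the strategy has memory and waiting times at most $(s2^k)^{O(k^2)}$.

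This answers the complexity question of [10].

**Theorem 4 (mean response time for LTL).** Consider games with an LTL winning condition, responses specified by co-safety LTL formulas, and a polynomial penalty on the age of every pending request. Optimal strategies exist, and the value is computable in doubly exponential time. Comparing it with a threshold is 2EXPTIME-complete.

Sections 3–5 prove Theorem 2, Section 6 proves Theorem 1, and Section 7 proves Theorems 3 and 4.

## 2. Preliminaries

### Games

An arena is a finite directed graph without dead ends, with an initial vertex. Each vertex belongs to Player 0 or Player 1 and is labelled by a set of propositions. In quantitative games Player 0 minimizes. The *value* is the infimum, over her strategies, of the supremum of the payoffs of consistent plays.

We use the following published results.

- **(G1)** Rabin games with $N$ vertices and $r$ pairs are solvable in time $(Nr)^{O(r)}$. If Player 0 wins, she has a positional winning strategy, computable in that time [8].
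- **(G2)** In a mean-payoff game, the payoff is the limit superior of the average cost. Values and uniformly optimal positional strategies exist. They are computable in time polynomial in the number of vertices and the largest cost [7, 18].
- **(G3)** In a mean-payoff parity game, that payoff is replaced by $\infty$ if the largest priority seen infinitely often is odd. Player 0 has an optimal strategy and Player 1 has a positional optimal strategy. With $N$ vertices, $d$ priorities and largest cost $C$, the value is computable in time $N^{O(d)}\mathrm{poly}(C)$ [5, 3].
- **(G4)** LTL translates in doubly exponential time into deterministic parity automata with exponentially many priorities [12]. Solving LTL games is 2EXPTIME-hard [13].

### Formulas

Formulas are built from constants and literals using $\wedge,\vee,\mathsf X,\mathsf U,\mathsf W,\mathsf M,\mathsf R$ and $\mathsf F_{\le k}$. At position $t$:

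- $\psi_1\mathsf U\psi_2$ holds if, for some $r\ge t$, $\psi_2$ holds at $r$ and $\psi_1$ holds on $[t,r)$. The weak version $\mathsf W$ also allows $\psi_1$ to hold forever.
- $\psi_1\mathsf M\psi_2$ holds if, for some $r\ge t$, $\psi_1$ holds at $r$ and $\psi_2$ holds on $[t,r]$. The weak version $\mathsf R$ also allows $\psi_2$ to hold forever.
- $\mathsf F_{\le k}\psi$ holds if $\psi$ holds somewhere in $[t,t+k]$.

We write $\mathsf F\psi$ for $\mathrm{true}\,\mathsf U\,\psi$ and $\mathsf G\psi$ for $\mathrm{false}\,\mathsf R\,\psi$. A formula is *co-safety* if it has no $\mathsf W$ or $\mathsf R$, and *safety* if it has no $\mathsf U$ or $\mathsf M$.

We view $\varphi$ as an acyclic graph with $n$ nodes. Nodes of the form $\mathsf F_{\le k}\psi$ are *bounded*. We call $\varphi$ *admissible* if its graph is a tree or all its bounds are equal. These are the two cases of Theorem 2.

### Types and derivatives

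A *type* $\tau$ assigns a *delay* $\tau(\chi)\in\{0,\dots,k+1\}$ to each bounded node $\chi=\mathsf F_{\le k}\psi$, and a bit to every other node. No consistency is required. A node *holds in* $\tau$ if its bit is 1 or its delay is at most its bound. There are at most $(K+2)^n$ types.

Write $\tau\le\tau'$ if all bits of $\tau'$ are at least those of $\tau$, and all delays of $\tau'$ are at most those of $\tau$.

For a letter $a$, define the type $\tau'=a\cdot\tau$ from the leaves upward:

- Constants and literals are evaluated in $a$. Boolean nodes are evaluated from their children in $\tau'$.
- $\mathsf X\psi$ holds in $\tau'$ iff $\psi$ holds in $\tau$.
- A node $\chi$ of the form $\psi_1\mathsf U\psi_2$ or $\psi_1\mathsf W\psi_2$ holds in $\tau'$ iff either $\psi_2$ holds in $\tau'$, or $\psi_1$ holds in $\tau'$ and $\chi$ holds in $\tau$.
- A node $\chi$ of the form $\psi_1\mathsf M\psi_2$ or $\psi_1\mathsf R\psi_2$ holds in $\tau'$ iff $\psi_2$ holds in $\tau'$ and, in addition, $\psi_1$ holds in $\tau'$ or $\chi$ holds in $\tau$.
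- The delay of $\chi=\mathsf F_{\le k}\psi$ is 0 if $\psi$ holds in $\tau'$. Otherwise it is $\min(\tau(\chi)+1,k+1)$.

This map is monotone in $\tau$. Extend it to finite words by $(ua)\cdot\tau=u\cdot(a\cdot\tau)$.

An infinite word $v$ has a type $\mathrm{tp}(v)$, which records the actual truth values and capped delays at position 0. It satisfies $\mathrm{tp}(uv)=u\cdot\mathrm{tp}(v)$.

The *derivative* of $\varphi$ by $u$ is
$$S_u=\{\tau:\varphi\text{ holds in }u\cdot\tau\}.$$
Since $S_{ua}=\{\tau:a\cdot\tau\in S_u\}$, the derivatives are the states of a deterministic transition system $D(\varphi)$. This is a form of formula progression, as in [9]. Storing each state as a list of types, we can construct $D(\varphi)$ in time polynomial in its size and in $(K+2)^n$.

**Lemma 5.** A word $w$ satisfies a co-safety formula iff $S_u$ contains all types for some prefix $u$ of $w$. It violates a safety formula iff $S_u=\emptyset$ for some prefix $u$.

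*Proof.* For "if", consider the type of the remaining suffix. For "only if", use induction on the formula. The truth of a co-safety node at a position is forced by the truth of its children at finitely many positions. The same holds for the falsity of a safety node. So a sufficiently long prefix forces the outcome, whatever type follows it. ∎

Our main combinatorial result is the following.

**Proposition 6.** An admissible formula has at most $(K+2)^{2^{O(n^3)}}$ derivatives.

In both cases of the proof we fix a word $u=a_0\cdots a_{\ell-1}$. We say that the *cell* $(\chi,t)$ is *true under* $\tau$ if $\chi$ holds in $(a_t\cdots a_{\ell-1})\cdot\tau$.

## 3. Proof of Proposition 6 for trees

Let $\varphi$ be a tree, with arbitrary bounds, and let $\ell\ge1$. All positions in this section lie in $[0,\ell)$. We show that a temporal operator needs to inspect only $2^{O(n)}$ positions, which can be chosen independently of $\tau$.

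A *justification* of $(\chi,t)$ consists of cells of the children of $\chi$, possibly together with an *assumption* about $\tau$. The following table lists all justifications. In it, $r$ ranges over $[t,\ell)$.

| $\chi$ | Without an assumption | With an assumption |
|---|---|---|
| constant or literal | no cells, provided $a_t$ satisfies $\chi$ | |
| $\psi_1\wedge\psi_2$ | both children at $t$ | |
| $\psi_1\vee\psi_2$ | one child at $t$ | |
| $\mathsf X\psi$ | $\psi$ at $t+1$, if $t+1<\ell$ | "$\psi$ holds in $\tau$", if $t+1=\ell$ |
| $\mathsf U,\mathsf W$ | $\psi_1$ on $[t,r)$ and $\psi_2$ at $r$ | $\psi_1$ on $[t,\ell)$ and "$\chi$ holds in $\tau$" |
| $\mathsf M,\mathsf R$ | $\psi_2$ on $[t,r]$ and $\psi_1$ at $r$ | $\psi_2$ on $[t,\ell)$ and "$\chi$ holds in $\tau$" |
| $\mathsf F_{\le k}\psi$ | $\psi$ at some $r\le t+k$ | "$\tau(\chi)\le t+k-\ell$" |

A cell is true under $\tau$ iff one of its justifications is true under $\tau$. The table also gives the following property.

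**(E)** Let $t\le t'$. Suppose that, under $\tau$, a justification $J$ of $(\chi,t)$ is true and $(\chi,t')$ is false. Then $J$ has no assumption. Moreover, no cell of $J$ is later than any cell of any justification of $(\chi,t')$.

Indeed, a true justification with an assumption makes $\chi$ true at every position from $t$ on. In the last three rows, a witness $r\ge t'$ would also make $(\chi,t')$ true, so all cells of $J$ precede $t'$. The remaining rows are immediate.

A *certificate* for a cell consists of a justification together with, recursively, a certificate for each cell in that justification. This notion does not depend on $\tau$. The *support* of a certificate is the set of nodes at which it makes assumptions. It is *$\tau$-valid* if all its assumptions hold for $\tau$. Thus a cell is true under $\tau$ iff it has a $\tau$-valid certificate.

**Lemma 7 (persistence).** Let $\pi$ be a certificate for $(\chi,t)$, not necessarily $\tau$-valid. Suppose that each node $\eta$ in its support also lies in the support of a $\tau$-valid certificate $\pi_\eta$ for some cell $(\chi,t_\eta)$ with $t_\eta\le t$. Then $(\chi,t)$ is true under $\tau$.

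*Proof.* Use induction on $\chi$, and suppose that $(\chi,t)$ is false. By (E), no $\pi_\eta$ makes an assumption at $\chi$. Hence $\chi$ is not in the support of $\pi$, and the top justification of $\pi$ has no assumption.

Let $(\psi,r)$ be a cell of this justification, and let $\pi'$ be its certificate within $\pi$. Every $\eta$ in the support of $\pi'$ lies in the subtree rooted at $\psi$. Since $\varphi$ is a tree, $\pi_\eta$ can reach $\eta$ only through $\psi$. So $\pi_\eta$ contains a $\tau$-valid certificate for a cell $(\psi,r_\eta)$ whose support includes $\eta$. By (E), $r_\eta\le r$.

By induction, $(\psi,r)$ is true. Hence the top justification of $\pi$ is true, a contradiction. ∎

**Lemma 8.** For every node $\chi$ and every set $P$ of positions, there are sets $\mathrm{Last}(\chi,P)$ and $\mathrm{First}(\chi,P)$, both contained in $P$ and of size at most $2^n$, such that for every $\tau$:

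- the last position of $P$ where $\chi$ is true, if there is one, lies in $\mathrm{Last}(\chi,P)$;
- the first position of $P$ where $\chi$ is false, if there is one, lies in $\mathrm{First}(\chi,P)$.

*Proof.* For a set $A$ of nodes, let $Z_A$ be the set of positions where $\chi$ has a certificate with support contained in $A$. It does not depend on $\tau$.

Let $t$ be the last true position of $P$, and let $A$ be the support of a $\tau$-valid certificate there. By Lemma 7, $\chi$ is true at every later position of $Z_A$. Hence $t=\max(P\cap Z_A)$.

Now let $t$ be the first false position of $P$. Let $A$ be the union of the supports of all $\tau$-valid certificates for cells $(\chi,r)$ with $r<t$. All earlier positions of $P$ lie in $Z_A$, while $t\notin Z_A$ by Lemma 7. Hence $t=\min(P\setminus Z_A)$.

In each case there are at most $2^n$ choices of $A$. ∎

It follows that "$\chi$ is true somewhere in $P$" and "$\chi$ is true throughout $P$" are equivalent, for all $\tau$, to
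$$\mathrm{Some}(\chi,P)=\bigvee_{r\in\mathrm{Last}(\chi,P)}(\chi,r)
\quad\text{and}\quad
\mathrm{All}(\chi,P)=\bigwedge_{r\in\mathrm{First}(\chi,P)}(\chi,r).$$

Let $P=[t,\ell)$, and let $\gamma$ be the assumption for $(\chi,t)$ in the table. If $\chi=\mathsf F_{\le k}\psi$, this cell is equivalent to
$$\gamma\vee\mathrm{Some}(\psi,P\cap[t,t+k]).$$
If $\chi$ is $\psi_1\mathsf U\psi_2$ or $\psi_1\mathsf W\psi_2$, it is equivalent to
$$\big(\gamma\wedge\mathrm{All}(\psi_1,P)\big)\vee
\bigvee_{r\in\mathrm{First}(\psi_1,P)\cup\{\ell\}}
\big(\mathrm{All}(\psi_1,[t,r))\wedge\mathrm{Some}(\psi_2,P\cap[t,r])\big).$$
Each disjunct clearly implies the cell. For the converse, take $r$ to be the first failure of $\psi_1$ in $P$, or $\ell$ if there is none. In the same way, an $\mathsf M$ or $\mathsf R$ cell is equivalent to
$$\big(\gamma\wedge\mathrm{All}(\psi_2,P)\big)\vee
\bigvee_{r\in\mathrm{First}(\psi_2,P)\cup\{\ell\}}
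\big(\mathrm{All}(\psi_2,[t,r))\wedge\mathrm{Some}(\psi_1,[t,r))\big).$$

So every cell is given by a Boolean expression of size $2^{O(n)}$ in its assumption and the cells of its children. Start at $(\varphi,0)$ and substitute through at most $n$ levels. This defines $S_u$ by an expression of size $2^{O(n^2)}$.

Its atoms are constants or have the form "$\chi$ holds in $\tau$" or "$\tau(\chi)\le j$" with $0\le j\le K$. There are $O(n(K+2))$ such atoms, and therefore at most $(K+2)^{2^{O(n^2)}}$ such expressions. This proves Proposition 6 for trees. ∎

## 4. Proof of Proposition 6 for equal bounds

The papers [14, 17] measure a formula by its number of distinct subformulas. Unfolding it into a tree can cost an exponential, so this case needs a separate argument.

Let all bounds equal $K$. If $K=0$ or there is no bounded node, there are only $2^n$ types and the claim is trivial. So assume $K\ge1$ and $n\ge2$.

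A *cone* is a set $\{\tau:\tau\ge\tau^\circ\}$. The intersection of two cones is a cone. It suffices to show that every $S_u$ is a union of $2^{O(n^3)}$ cones.

**Lemma 9 (short words).** If $|u|\le K$, the preimage of a cone under $\tau\mapsto u\cdot\tau$ is a union of $2^{O(n^2)}$ cones.

*Proof.* The set $U=\{\tau:u\cdot\tau\ge\tau^\circ\}$ is upward closed, so we count its minimal elements.

For a bounded node $\chi=\mathsf F_{\le K}\psi$, put $c_\chi(\tau)=\ell+\tau(\chi)-K$. Since $\ell\le K$, for $r<\ell$ we have
$$(\chi,r)\text{ is true}\iff \psi\text{ is true somewhere in }[r,\ell),\ \text{ or }\ r\ge c_\chi(\tau).\tag{1}$$

*Interfaces.* For an integer $t$, let $\bar t=\min(\max(t,0),\ell)$. The *interface of $\tau$ at the cut $t$* consists of six sets:

1. the nodes that hold in $\tau$;
2. the bounded nodes $\chi$ with $\ell+\tau(\chi)\le\tau^\circ(\chi)$;
3. the set $J$ of bounded nodes $\chi$ with $c_\chi(\tau)<t$;
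4. the nodes true at position $\bar t$;
5. the bounded nodes whose child is true somewhere in $[\bar t,\ell)$;
6. the bounded nodes $\chi$ whose child is true somewhere in $[\bar t,\ell)\cap[0,\tau^\circ(\chi)]$.

There are at most $2^{6n}$ interfaces at each cut.

The interface at 0 determines membership in $U$. Set 4 gives the bits of $u\cdot\tau$. The delay of $\chi$ in $u\cdot\tau$ is at most $\tau^\circ(\chi)$ iff $\tau^\circ(\chi)=K+1$ or $\chi$ lies in set 2 or set 6.

*Splicing.* Suppose that $\tau$ and $\tau'$ have the same interface at $t$. Let $\tau''$ have their common bits, the delays of $\tau$ on $J$, and the delays of $\tau'$ outside $J$.

At positions $r\ge t$, the test $r\ge c_\chi$ succeeds for all $\chi\in J$ under all three types. By (1), the cells at positions at least $\bar t$ therefore have the same truth values under $\tau''$ as under $\tau'$.

At positions $r<t$, the test fails for all $\chi\notin J$. The cells before $\bar t$ depend on the cells from $\bar t$ on only through sets 4 and 5. So they have the same truth values under $\tau''$ as under $\tau$.

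Consequently, $\tau''$ has the interfaces of $\tau$ at all cuts at most $t$, and those of $\tau'$ at all cuts at least $t$.

*Encoding a minimal element.* Let $\tau$ be minimal in $U$. We reveal its interfaces at a sequence of cuts, starting with 0. At any stage, let $B\subseteq U$ be the set of types with the interfaces revealed so far.

The cuts divide the integers into intervals. Group the bounded nodes by the interval containing $c_\chi$. This grouping is the same throughout $B$. By splicing, we may replace the delays of one group in an element of $B$ by those of any other element of $B$, and remain in $B$. Call a group *pinned* if its interval is a single integer.

Let $G$ be the leftmost nonempty group that is not pinned, and put
$$t=\max_{\tau'\in B}\ \min_{\chi\in G}c_\chi(\tau').$$
Then
$$\min_{\chi\in G}c_\chi(\tau)\le t\le\max_{\chi\in G}c_\chi(\tau).$$
The first inequality holds because $\tau\in B$. If the second failed, copying the delays on $G$ from a maximizer $\tau'$ would increase all of them. This would give an element of $U$ strictly below $\tau$.

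Now reveal the interfaces at $t$ and $t+1$. The group $G$ either splits or becomes pinned. After at most $2n$ such steps all groups are pinned, and $\tau$ is determined.

Each cut depends only on the interfaces revealed before it. Hence $U$ has at most $(2^{6n})^{4n+1}$ minimal elements. ∎

If $|u|<nK$, divide $u$ into at most $n$ blocks of length at most $K$. Applying Lemma 9 repeatedly to the cone $S_\varepsilon$ shows that $S_u$ is a union of $2^{O(n^3)}$ cones.

Otherwise, write $u=u_0u_1\cdots u_n$ with $|u_i|=K$ for $i\ge1$. For a type $\tau$ and $0\le i\le n$, put $\tau_i=(u_{i+1}\cdots u_n)\cdot\tau$. Let $b_i(\tau)$ be the set of nodes that hold in $\tau_i$.

**Lemma 10.** If $b_i(\tau)\subseteq b_i(\tau')$ for all $i$, then $\tau_0\le\tau'_0$.

*Proof.* Number positions from the start of $u_1$. We show by induction on the height $h$ of a node, with leaves at height 0, that its truth under $\tau$ implies its truth under $\tau'$ at every position $t\le(n-h)K$.

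At $t=(n-h)K$ this is the hypothesis. For smaller $t$ and a node that is not bounded, use its defining recurrence and downward induction on $t$. A bounded node at a smaller $t$ depends only on its child on $[t,t+K]$. Since $t+K<(n-h+1)K\le nK$, the induction hypothesis covers this interval.

All heights are below $n$, so the implication holds for every node on $[0,K]$. These cells determine the bits and delays at position 0 monotonically. ∎

For $b=(b_0,\dots,b_n)$, let
$$T_b=\{\tau': b_i\subseteq b_i(\tau')\text{ for all }i\}.$$
By Lemma 10 and monotonicity, $S_u$ is the union of the sets $T_{b(\tau)}$ for $\tau\in S_u$. There are at most $2^{n(n+1)}$ of these sets.

The types in which all nodes of $b_i$ hold form a cone. So $T_b$ is obtained from a cone in $n$ rounds, each of which takes a preimage under one block and intersects it with a cone. By Lemma 9, $T_b$ is a union of $2^{O(n^3)}$ cones. The same then holds for $S_u$, which completes the proof of Proposition 6. ∎

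## 5. Deterministic Rabin automata

We use a variant of the Master Theorem of Esparza, Křetínský and Sickert [9]. We include their argument, adapted so that only derivatives of small admissible formulas are needed.

Let $X$ be a set of $\mathsf U$- and $\mathsf M$-nodes, and let $Y$ be a set of $\mathsf W$- and $\mathsf R$-nodes. Let $\mathit{late}$ be a new proposition. Let $w^i$ be the word $w$ with $\mathit{late}$ true exactly from position $i$ on. For a node $\chi$, define two formulas.

- The safety formula $\chi^X$ changes every $\mathsf U$ to $\mathsf W$ and every $\mathsf M$ to $\mathsf R$. At each such node outside $X$, it also conjoins $\neg\mathit{late}$ to both arguments.
- The co-safety formula $\chi_Y$ replaces the nodes in $Y$ by true. It changes every other $\mathsf W$ to $\mathsf U$ and every other $\mathsf R$ to $\mathsf M$.

If $\varphi$ is admissible, these formulas are admissible and have $O(n)$ nodes.

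**Lemma 11.** We have $w\models\varphi$ iff there are $X$ and $Y$ such that:

1. $w^i\models\varphi^X$ for some $i$;
2. $w\models\mathsf{GF}\chi_Y$ for all $\chi\in X$;
3. $w^0\models\mathsf{FG}\chi^X$ for all $\chi\in Y$.

If $w\models\varphi$, the sets can be chosen so that condition 1 holds for all sufficiently large $i$.

*Proof.* Let $X_w$ be the set of $\mathsf U$- and $\mathsf M$-nodes that are true infinitely often on $w$. Let $Y_w$ be the set of $\mathsf W$- and $\mathsf R$-nodes that are true from some position on. Each of the following facts is proved by induction on $\chi$, using the monotonicity of all operators.

**(a)** If $X\subseteq X_w$, then $\chi^X$ on $w^i$ implies $\chi$ on $w$, for every $i$ and at every position. At a node in $X$, the awaited event occurs infinitely often, so weakening the operator has no effect. At a node outside $X$, the guard $\neg\mathit{late}$ rules out waiting forever.

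**(b)** If $X=X_w$ and $i$ is large, then $\chi$ on $w$ implies $\chi^X$ on $w^i$ at every position. Choose $i$ beyond all positions where a $\mathsf U$- or $\mathsf M$-node outside $X$ is true. All witnesses for such nodes then precede $i$.

**(c)** If $Y\subseteq Y_w$, then $\chi_Y$ implies $\chi$ at all sufficiently late positions of $w$. The nodes replaced by true are true there.

**(d)** If $Y=Y_w$, then $\chi$ implies $\chi_Y$ at every position of $w$. A $\mathsf W$- or $\mathsf R$-node that is satisfied by waiting forever belongs to $Y_w$.

If $w\models\varphi$, take $X=X_w$ and $Y=Y_w$. Facts (b) and (d) give all three conditions.

Conversely, assume the three conditions. We prove $X\subseteq X_w$ and $Y\subseteq Y_w$ node by node, from the leaves upward. For $\chi\in X$, the formula $\chi_Y$ depends only on members of $Y$ strictly below $\chi$. So (c) and condition 2 give $\chi\in X_w$. For $\chi\in Y$, use (a) and condition 3 in the same way. Finally, (a) and condition 1 give $w\models\varphi$. ∎

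*Proof of Theorem 2.* Fix $X$ and $Y$. We test the three conditions using Lemma 5.

For condition 1, run two copies of $D(\varphi^X)$. The first reads the letters of $w$. The second reads them with $\mathit{late}$ added. Whenever the second reaches $\emptyset$, reset it to the current state of the first. If there are finitely many resets, condition 1 holds. If condition 1 holds for all large $i$, there are finitely many resets.

For condition 2, run $D(\mathsf F\chi_Y)$ and restart it whenever its state contains all types. Require infinitely many restarts.

For condition 3, run $D(\mathsf G\chi^X)$ on $w^0$ and restart it whenever its state is empty. Require finitely many restarts.

With a cyclic counter for the requirements of condition 2, the conjunction of these tests is one Rabin pair. Take the product over the at most $2^n$ choices of $(X,Y)$. By Lemma 11, it recognizes $\varphi$. It has $O(n2^n)$ components, so Proposition 6 gives the claimed size and construction time. ∎

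## 6. Computing optimal bounds

By Theorem 2 and (G1), we can test a valuation with entries at most $K$ in time
$$(s(K+2))^{2^{O(n^3)}},\tag{2}$$
and obtain a finite-state strategy if it is winning. It remains to bound the minimal winning valuations. We combine Theorem 2 with the alternating-colour technique of [11].

**Lemma 12.** There is a constant $c$ such that the following holds for $g(B)=s(B+2)^{2^{cn^3}}$. Let $\alpha$ be a winning valuation, and let $Z$ be a set of parameters such that $\alpha(x)\le B$ for all $x\notin Z$. Then $\alpha$ remains winning when every parameter in $Z$ is set to $g(B)$.

*Proof.* Let Player 0 choose, at each position, the truth value of a new proposition $\mathit{red}$. Substitute $\alpha(x)$ for each $x\notin Z$. Replace each $\mathsf F_{\le z}\psi$ with $z\in Z$ by
$$\mathit{red}\ \mathsf U\ \big(\neg\mathit{red}\ \mathsf U\ (\mathit{red}\ \mathsf U\ \psi)\big),\tag{3}$$
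and add the conjuncts $\mathsf{GF}\mathit{red}$ and $\mathsf{GF}\neg\mathit{red}$. The result is admissible, has $O(n)$ nodes, and has bounds at most $B$. Let $Q$ be the number of states of its automaton from Theorem 2.

Player 0 wins the new game. She follows her strategy for $\alpha$ and changes colour every $1+\max_x\alpha(x)$ steps. Every relevant waiting interval then contains at most one colour change, so $\mathsf F_{\le\alpha(z)}\psi$ implies (3).

By (G1), she has a positional winning strategy in the product with the automaton. Under this strategy, no monochromatic block has more than $sQ$ positions. Otherwise a pair of vertex and automaton state would repeat within the block, and Player 1 could repeat that loop forever.

Thus (3) implies $\mathsf F_{\le3sQ}\psi$ on all consistent plays. Choose $c$ so that $3sQ\le g(B)$. ∎

*Proof of Theorem 1.* We bound the coordinates one at a time, in the style of Valk and Jantzen [15]. Let $\alpha$ be a minimal winning valuation, with sorted entries $\alpha_1\le\dots\le\alpha_d$, where $d\le n$. Put $B_0=0$ and $B_{i+1}=g(B_i)$.

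We claim that $\alpha_i\le B_i$ for all $i$. Suppose that $\alpha_1,\dots,\alpha_i\le B_i$ and $\alpha_{i+1}>B_{i+1}$. Then Lemma 12 allows us to lower $\alpha_{i+1},\dots,\alpha_d$ to $B_{i+1}$, contradicting minimality.

Hence all entries are at most $B_d\le(2s)^{2^{O(n^4)}}$. Test every valuation in $\{0,\dots,B_d\}^d$ using (2), and keep the minimal winning ones.

For realizability, the argument is the same. Each transition of the automaton is split into an input choice by Player 1 and an output choice by Player 0. ∎

The dual logic $\mathrm{PLTL}_{\mathsf G}$ has parameterized "always" operators. Negating the formula and exchanging the players turns its losing valuations into the winning valuations of a $\mathrm{PLTL}_{\mathsf F}$ game. So Theorem 1 also describes all winning valuations for that logic.

## 7. Mean response times

The reduction in [10] declares a play lost when a waiting time exceeds a threshold. It therefore needs a prior bound on the waiting times of some optimal strategy. We instead let waiting times *saturate* at the threshold. This can only help Player 0, and we show that she gains nothing from it.

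The reason is that few configurations are cheap. The same feature is exploited for average-energy games in [2].

**Lemma 13.** Consider a graph with nonnegative vertex costs in which at most $N$ vertices cost at most $\Lambda$. A simple cycle of mean cost at most $\Lambda$ contains no vertex of cost greater than $(N+1)\Lambda$.

*Proof.* The sum of $(\text{cost}-\Lambda)$ along the cycle is nonpositive. Its negative terms total at least $-N\Lambda$. So no term exceeds $N\Lambda$. ∎

### Request-response games

We use the definitions of [10]. The arena has $s$ vertices and $k\ge1$ pairs $(Q_j,P_j)$ of vertex sets. Player 0 must answer each visit to $Q_j$ by a simultaneous or later visit to $P_j$.

The waiting time $t_j$ starts at 0. On visiting $v$, it becomes 0 if $v\in P_j$, or if $t_j=0$ and $v\notin Q_j$. Otherwise it increases by one.

Given strictly increasing penalties $f_j:\mathbb N\to\mathbb N$, a position costs $\sum_j f_j(t_j)$. The payoff is the limit superior of the average cost. It is infinite if some request is never answered.

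By [10, Corollary 1], from every vertex where Player 0 wins, the value is at most
$$\Lambda=\sum_j f_j(sk2^k).$$

*Proof of Theorem 3.* Put $N=s(\Lambda+1)^k$ and $T=N(\Lambda+1)$. Then $T>(N+1)\Lambda$.

Let $G$ be the mean-payoff game that records the current vertex and the numbers $\bar t_j=\min(t_j,T)$, with cost $\sum_j f_j(\bar t_j)$. These numbers can be updated without knowing the true waiting times, so the two games have the same plays and strategies. Call a vertex of $G$ *saturated* if some $\bar t_j$ equals $T$.

Since $f_j(t)\ge t$, at most $N$ vertices of $G$ cost at most $\Lambda$, and saturated vertices cost at least $T$.

Start at a vertex where Player 0 wins, and let $\nu$ be the value in $G$. Costs in $G$ never exceed the true costs. So $\nu$ is at most the true value, and in particular $\nu\le\Lambda$.

Fix a uniformly optimal positional strategy $\sigma$ in $G$. Every reachable cycle consistent with $\sigma$ has mean cost at most $\nu$. By Lemma 13, no saturated vertex lies on such a simple cycle. Hence a play consistent with $\sigma$ visits each saturated vertex at most once.

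The true costs and the costs in $G$ therefore differ at only finitely many positions of the play. So $\sigma$ guarantees $\nu$ in the original game and is optimal. Its memory is at most $(T+1)^k$, and its waiting times are at most $T+s(T+1)^k$.

For polynomial penalties, $\Lambda$, $T$, the size of $G$ and its costs are all singly exponential in the input size. The winning region is computable in exponential time [4], and (G2) solves $G$ in exponential time. For identity penalties, $\Lambda=sk^22^k$, which gives the stated bounds.

Finally, Player 0 wins iff the value is at most $\Lambda$, and $\Lambda$ has polynomially many bits. So EXPTIME-hardness follows from [4]. ∎

### Adding parity conditions

With a parity condition, optimal strategies may need infinite memory, and the positional argument no longer applies. We prove a general saturation result instead.

A *register game* has an arena with $s$ vertices and $d$ priorities, and $m\ge1$ registers with initial values in $\mathbb N$. Each edge updates the register vector by a map $x\mapsto Ax+b$ with entries in $\mathbb N$. A position has cost $c(x)\in\mathbb N$, and we require $c(x)\ge\max_i x_i$ for all reachable $x$. Payoffs are as in (G3).

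Suppose that the value is at most the integer $\Lambda$, and put $T=s(\Lambda+1)^{m+1}$. Capping registers at $T$ is compatible with the updates, because componentwise
$$\min(A\min(x,T)+b,\,T)=\min(Ax+b,\,T).$$

For $M\ge T$, let $G_M$ be the finite mean-payoff parity game on the reachable capped configurations. A configuration is *saturated* if some register equals $T$. Saturated configurations cost $M$, and all others keep their true cost.

**Proposition 14.** The register game has the same value as $G_T$, and Player 0 has an optimal strategy.

*Proof.* Let $\nu$ be the value of $G_T$. Its costs never exceed the true costs, so $\nu$ is at most the true value and $\nu\le\Lambda$. We construct a strategy that guarantees $\nu$ in the register game.

*Step 1: $G_M$ has value at most $\nu$ for every $M\ge T$.* Fix a positional strategy for Player 1. Player 0 can achieve payoff at most $\nu$ against it iff some reachable strongly connected subgraph has an even largest priority and contains a simple cycle of mean at most $\nu$.

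For necessity, take the edges used infinitely often and decompose the play into simple cycles. For sufficiency, repeat the cycle more and more often between visits to the largest priority.

By Lemma 13 with $N=s(\Lambda+1)^m$, simple cycles of mean at most $\nu$ avoid saturated configurations. So the criterion does not depend on $M$. The claim follows from (G3).

*Step 2: shortening saturated stretches.* Let $H$ be $d$ times the number of vertices of $G_T$. Consider play prefixes with at most $H$ consecutive saturated positions. Their true costs are bounded by a constant $C$, because each saturated stretch begins at the initial configuration or just after one with all registers below $T$.

Put $M=HC+2T$, and let $\sigma$ be optimal in $G_M$. Since $M>\nu$, every saturated stretch of a play consistent with $\sigma$ is finite.

Player 0 maintains an imagined play consistent with $\sigma$ and copies its moves at unsaturated configurations. When a saturated stretch begins, she considers all continuations of the imagined play that are consistent with $\sigma$. Each determines a pair: the next unsaturated configuration, and the largest priority in the stretch.

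She can force the real stretch to end with one of these pairs, for example by following $\sigma$. This is a reachability game on saturated configurations paired with the largest priority seen so far. It has at most $H$ such states, so she can win it with a stretch of length at most $H$. She does so, and extends the imagined play by a continuation with the same pair.

*Step 3: the payoff.* The two plays have the same sequence of unsaturated configurations, and corresponding stretches have the same largest priority. So the real play satisfies the parity condition.

The sum of $(\text{cost}-\nu)$ is at most $HC$ over a real stretch, and at least $M-\nu\ge HC$ over an imagined one. Take corresponding prefixes that end at an unsaturated configuration. Let the real one have length $L$ and the imagined one length $L'$. Then
$$\sum_{\text{real}}(\text{cost}-\nu)\ \le\ \sum_{\text{imagined}}(\text{cost}-\nu)\ \le\ o(L').$$

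Since $M>2\nu$, eventually at least half of the imagined positions are unsaturated. Hence $L\ge L'/2$, and the real sum is at most $o(L)$. Every other real prefix adds at most $H$ positions of cost at most $C$. So the real payoff is at most $\nu$. ∎

### Mean response time for LTL

An instance of Theorem 4 consists of an arena, an LTL formula $\varphi$, and triples $(q_j,\psi_j,f_j)$. Here $q_j$ is a proposition, $\psi_j$ is a co-safety LTL formula, and $f_j$ is a nonzero polynomial with coefficients in $\mathbb N$.

On a word $a_0a_1\cdots$, each position $t$ with $q_j\in a_t$ issues a request of kind $j$. This request is *pending* at $t'\ge t$ unless $a_t\cdots a_{t'}$ already witnesses $\psi_j$. Formally, it is pending iff $\psi_j$ fails in $(a_t\cdots a_{t'})\cdot\bot$, where $\bot$ is the type in which no node holds.

A pending request contributes $f_j(t'-t+1)$ to the cost at $t'$. Overlapping requests are all counted, as in the poset games of [16]. If $\varphi$ holds and every request is answered, the payoff is the limit superior of the average cost. Otherwise it is $\infty$.

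*Proof of Theorem 4.* Let $n$ be the input size. Take the product of the arena with a deterministic parity automaton for
$$\varphi\wedge\bigwedge_j\mathsf G(\neg q_j\vee\psi_j).$$
By (G4), its number $s'$ of vertices is doubly exponential, and it has exponentially many priorities. If Player 0 loses this parity game, the value is $\infty$. If she wins and there are no triples, the value is 0.

Otherwise, fix a positional winning strategy. Under it, a request is pending for at most $E=s'2^{2^n}$ positions. If it were pending longer, a pair of product vertex and derivative of $\psi_j$ would repeat. Player 1 could then keep it pending forever, so $\psi_j$ would fail by Lemma 5. The value is therefore at most $\Lambda=\sum_j E f_j(E)$, which is doubly exponential.

We now express the cost using only exponentially many registers. For each $j$, each type $\tau$ of $\psi_j$, and each $0\le i\le\deg f_j$, define at time $t'$
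$$x_{j,\tau,i}=\sum_t(t'-t+1)^i.$$
The sum ranges over the requests $t\le t'$ of kind $j$ for which $\psi_j$ fails in $(a_t\cdots a_{t'})\cdot\tau$. On reading a letter $a$, the update is
$$x'_{j,\tau,i}=\sum_{h\le i}\binom ih\,x_{j,\,a\cdot\tau,\,h}+\big[\,q_j\in a\text{ and }\psi_j\text{ fails in }a\cdot\tau\,\big],$$
where the bracket is 1 if its condition holds and 0 otherwise. This is an affine map over $\mathbb N$.

Writing $f_j(y)=\sum_i f_{j,i}\,y^i$, the cost is $\sum_{j,i}f_{j,i}\,x_{j,\bot,i}$. It is at least as large as every register. Indeed, $x_{j,\tau,i}\le x_{j,\bot,\deg f_j}$, because $\bot\le\tau$ and all ages are at least 1.

So Proposition 14 applies with $m=2^{O(n)}$ registers. The threshold $T=s'(\Lambda+1)^{m+1}$, the size bound $s'(T+1)^m$ for $G_T$, and the costs of $G_T$ are all doubly exponential. By (G3), its value is computable in doubly exponential time.

Hardness follows from (G4) by taking no requests. ∎

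## 8. Remaining questions

Our bounds match the complexity classes of the corresponding Boolean problems, but we have not optimized the exponents. In particular, we do not know whether optimal Prompt-LTL bounds can be computed in time $2^{2^{O(n)}}$.

When bounds differ, Theorem 2 measures a formula by its length. We do not know whether it holds for formulas with both shared subformulas and many different bounds.

## References

1. R. Alur, K. Etessami, S. La Torre, D. Peled. Parametric temporal logic for "model measuring". *ACM Trans. Comput. Log.* 2(3), 2001.
2. P. Bouyer, P. Hofman, N. Markey, M. Randour, M. Zimmermann. Bounding average-energy games. FoSSaCS 2017. arXiv:1610.07858.
3. P. Bouyer, N. Markey, J. Olschewski, M. Ummels. Measuring permissiveness in parity games: mean-payoff parity games revisited. ATVA 2011.
4. K. Chatterjee, T. A. Henzinger, F. Horn. The complexity of request-response games. LATA 2011.
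5. K. Chatterjee, T. A. Henzinger, M. Jurdziński. Mean-payoff parity games. LICS 2005.
6. W. Czerwiński, T. Gogacz, E. Kopczyński. Non-dominating sequences of vectors using only resets and increments. arXiv:1506.05279.
7. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8, 1979.
8. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Comput.* 29(1), 1999.
9. J. Esparza, J. Křetínský, S. Sickert. One theorem to rule them all: a unified translation of LTL into ω-automata. LICS 2018. arXiv:1805.00748.
10. F. Horn, W. Thomas, N. Wallmeier, M. Zimmermann. Optimal strategy synthesis for request-response games. *RAIRO Theor. Inform. Appl.* 49(3), 2015. Numbering follows arXiv:1406.4648.
11. O. Kupferman, N. Piterman, M. Y. Vardi. From liveness to promptness. *Formal Methods Syst. Des.* 34(2), 2009.
12. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.
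13. R. Rosner. *Modular Synthesis of Reactive Systems.* PhD thesis, Weizmann Institute of Science, 1992.
14. L. Tentrup, A. Weinert, M. Zimmermann. Approximating optimal bounds in Prompt-LTL realizability in doubly-exponential time. GandALF 2016. arXiv:1511.09450.
15. R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Informatica* 21, 1985.
16. M. Zimmermann. Time-optimal winning strategies for poset games. CIAA 2009.
17. M. Zimmermann. Optimal bounds in parametric LTL games. *Theor. Comput. Sci.* 493, 30–45, 2013.
18. U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theor. Comput. Sci.* 158, 1996.
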